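\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem*{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\dT}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Hom}{Hom}

\title{T-dual branes via parallel transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
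The main theorem of Sis\'ak's thesis assigns a T-dual projectively flat $U(d)$-bundle to a $U(1)$-bundle with invariant curvature on an affine torus subbundle. We give a short proof in which every object is read off from parallel transport along the torus fibers. Over a contractible base we obtain the theorem as stated. Over a general base the statement needs a correction. We determine the two obstructions to it, show that both occur, and construct a global T-dual in every case after a twist by half-forms.
\end{abstract}

\section{Introduction}

T-duality takes branes on a torus bundle $M\to B$ to branes on the dual bundle $\hat M\to B$. For connections which are flat on the torus fibers, the transform was constructed by Arinkin and Polishchuk \cite{AP}, by Bruzzo, Marelli and Pioli \cite{BMP}, and by Glazebrook, Jardim and Kamber \cite{GJK}. One pulls back to $M\times_B\hat M$, tensors with the Poincar\'e bundle $\cP$, and takes fiberwise flat sections.

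If the connection is curved along the fibers, the dual of a line bundle can have higher rank. Chan, Leung and Zhang \cite{CLZ} construct it with a family of Dirac operators. For space-filling branes, Chan, Leung, Li, Suen and Yau \cite{CLLSY} use K\"ahler quantization of the fibers with half-forms. Sis\'ak \cite{S} returns to flat sections, taken on a leaf of a foliation of the correspondence space. Her main theorem has a local and a global version. The local one is the following \cite[Section 7.2.2]{S}; the terms are recalled in Section \ref{setting}.

\begin{introthm}[Theorem \ref{local}]
Let $S\subset M$ be an affine torus subbundle over a contractible base, and let $L\to S$ be a $U(1)$-bundle with invariant curvature $2\pi iF$. Let $d$ be the reduced Pfaffian of $F$ on the fibers.
\begin{enumerate}
\item There is exactly one generalized T-dual $(\hat S,\hat F)$ of $(S,F)$ such that $p^*L\otimes\cP$ is trivial on the fibers of $Z\to\hat S$ for every leaf $Z$ over $\hat S$.
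\item The fiberwise flat sections form a $U(d^2)$-bundle $\hat E\to\hat S$ which is independent of $Z$ and has curvature $2\pi i\hat F\cdot\Id$.
\item $\hat E\cong\hat L^{\oplus d}$ for a $U(d)$-bundle $\hat L$ with curvature $2\pi i\hat F\cdot\Id$.
\end{enumerate}
\end{introthm}

The proof in \cite{S} computes with factors of automorphy. It uses an Appell--Humbert theorem in families, auxiliary isogenies, and generators of an integral symplectic group. We need none of these, and no Dirac operators or theta functions. Let $\tau_v$ be parallel transport in $p^*L\otimes\cP$ along a constant vector $v$ tangent to the fibers of $S$. Then:
\begin{itemize}
\item for lattice vectors, the $\tau_v$ are functions, and their level sets are the leaves;
\item for arbitrary vectors, they identify the pushforwards from different leaves;
\item for vectors preserving a leaf, they act on $\hat E$ by clock and shift matrices, which split it into $d$ isomorphic summands.
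\end{itemize}
The only inputs are Stokes' theorem and the normal form of an integral alternating form.

The global version \cite[Section 7.3.3]{S} allows any base and twists by gerbes $\cG$ and $\hat\cG$. It asserts that the local leaves glue and that the local duals $\hat L$ form a $\hat\cG$-module. Both assertions can fail (Examples \ref{ex1} and \ref{ex2}). The argument in \cite{S} relies on a monodromy invariant semicharacter, which need not exist, and it does not check the cocycle condition for $\hat L$. We prove each assertion under a necessary and sufficient hypothesis, and give a substitute which always holds. Let $H$ be the fiberwise component of $F$ and $V_S$ the vertical bundle of $S$.

\begin{introthm}[Theorem \ref{global}]
Let $(S,L)$ be a rank one T-dualizable brane on $(M,\cG)$.
\begin{enumerate}
\item Global leaves correspond to monodromy invariant semicharacters for $H$.
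\item The pair $(\hat S,\hat F)$ is always globally defined. A global leaf over $\hat S$ exists if and only if some invariant semicharacter is trivial on $\ker H$.
\item After tensoring with local square roots of $\det_\dC(V_S/\ker H)$, the local duals always form a rank $d$ T-dualizable brane on $(\hat M,\hat\cG)$. Without this twist they do so if and only if $c_1(V_S/\ker H)$ is even on all integral two-cycles.
\end{enumerate}
\end{introthm}

The foliation and the construction of $\hat E$ are due to \cite{S}, building on \cite{GJK}, but we use no result of \cite{S} in the proofs. Our tools are classical. The $\tau_v$ form a Heisenberg group as in prequantization \cite{Kostant}, and those preserving a leaf form a version of Mumford's theta group \cite{Mumford}. The holonomy is a circle-valued moment map in the sense of \cite{McDuff}. The holomorphic counterpart of the splitting of $\hat E$ belongs to Mukai's theory of semihomogeneous bundles \cite{Mukai}. For the global gluing we use Cartier's lattice model \cite{Cartier} and the metaplectic representation \cite{Weil}. Spinors and half-forms already enter the transform in \cite{CLZ,CLLSY}, and our first obstruction is an analogue of the theta characteristic torsor \cite{PR}.

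\paragraph{Organization of the paper.} Section 2 describes the leaves and the generalized T-duals by means of parallel transport. Section 3 proves the local theorem. Section 4 proves the global theorem and gives the two examples.

\section{T-duality of generalized branes}

In this section we derive two identities for parallel transport and use them to find all generalized T-duals of a brane.

\subsection{Setting}\label{setting}

Let $\pi:M\to B$ and $\hat\pi:\hat M\to B$ be affine torus bundles with flat connections and dual monodromy local systems $\Gamma\subset V$ and $\Gamma^\vee\subset V^*$. They have charts with fibers $T=V/\Gamma$ and $\hat T=V^*/\Gamma^\vee$ and locally constant affine transition functions. Write $p$ and $\hat p$ for the projections from $M\times_B\hat M$. In these charts put $P=\sum_k d\hat x_k\wedge dx^k$. This is a global closed two-form, invariant under translations, and on vertical vectors
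\[P\big((v,\xi),(w,\eta)\big)=\xi(w)-\eta(v).\]

An \emph{affine torus subbundle} $S\subset M$ is a subbundle over a connected submanifold $U=\pi(S)$ whose fibers are orbits of $T_S=V_S/\Gamma_S$. Here $\Gamma_S\subset\Gamma|_U$ is a primitive local subsystem spanning $V_S$. A form on $S$ is \emph{invariant} if locally constant translations by $T_S$ preserve it. If $F\in\Omega^2(S)$ is closed, invariant, and rational on the fibers, then $(S,F)$ is a \emph{locally T-dualizable generalized brane}. Its generalized tangent space at $x\in S$ is
\[\dT_x(S,F)=\{X+\alpha\in T_xS\oplus T_x^*M\ :\ \alpha|_{TS}=\iota_XF\}.\]

At a point $(x,\hat x)\in M\times_B\hat M$, the T-duality map of \cite{CG,B} is the linear isomorphism
\begin{equation}\label{Tmap}
X+\alpha\ \longmapsto\ \hat p_*\tilde X+\hat\alpha,\qquad p^*\alpha+\iota_{\tilde X}P=\hat p^*\hat\alpha .
\end{equation}
Here $\tilde X$ is the unique lift of $X$ for which such an $\hat\alpha$ exists. A brane $(\hat S,\hat F)$ in $\hat M$ over $U$ is a \emph{generalized T-dual} of $(S,F)$ if \eqref{Tmap} carries $\dT_x(S,F)$ onto $\dT_{\hat x}(\hat S,\hat F)$ for all $(x,\hat x)\in S\times_U\hat S$. By invariance, this is equivalent to the definition by reduced bundles in \cite[Section 4.3]{S}.

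We regard $U(k)$-bundles as Hermitian vector bundles. All bundles carry unitary connections, and all isomorphisms between them are unitary and parallel. What is written $\hat L\otimes U(d)$ in \cite{S} is then $\hat L^{\oplus d}$.

Until Section 4 we assume that $U$ is contractible, so that the local systems are constant. The Poincar\'e bundle $\cP\to M\times_U\hat M$ may be any line bundle with curvature $2\pi iP$. Let $L\to S$ be a line bundle with invariant curvature $2\pi iF$, and put
\[Y=S\times_U\hat M,\qquad N=p^*L\otimes\cP|_Y,\qquad \Omega=p^*F+P|_Y .\]
Then $N$ has curvature $2\pi i\Omega$, the group $T_S\times\hat T$ acts on $Y$ preserving $\Omega$, and the fibers of $\hat p:Y\to\hat M|_U$ are the orbits of $V_S$. By a \emph{leaf} we mean a maximal connected integral manifold of the distribution
\[\Delta=\{X\in TY\ :\ \Omega(v,X)=0\text{ for all }v\in V_S\}.\]

On each fiber of $S$, the form $F$ is an alternating form $H$ on $V_S$. It is integral on $\Gamma_S$, being the Chern form of a line bundle, and so it does not depend on the fiber. In particular $(S,F)$ is locally T-dualizable. Put $R=\ker H$ and $\Gamma_0=\Gamma_S\cap R$. Complete a basis of $\Gamma_0$ to a basis of $\Gamma_S$ by vectors $e_1,f_1,\dots,e_r,f_r$ with
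\[H(e_i,f_j)=d_i\delta_{ij},\qquad H(e_i,e_j)=H(f_i,f_j)=0,\qquad d_i\in\dZ_{>0}.\]
The reduced Pfaffian is $d=d_1\cdots d_r$. The group
\[\Lambda=\{v\in V_S: H(v,\Gamma_S)\subset\dZ\}=R+\sum_i\Big(\dZ\,\frac{e_i}{d_i}+\dZ\,\frac{f_i}{d_i}\Big)\]
contains $\Gamma_S+R$ with index $d^2$.

\subsection{Parallel transport along the fibers}

For a path $c$ in $Y$, let $\Pi_c$ be parallel transport in $N$. For $v\in V_S$, let $\tau_v:N_z\to N_{z+v}$ be parallel transport along $t\mapsto z+tv$, $0\le t\le1$.

\begin{lemma}
For $v,w\in V_S$ and any path $c$ in $Y$,
\begin{align}
\tau_v\tau_w&=e^{\pi iH(v,w)}\,\tau_{v+w},\label{weyl}\\
\tau_v\,\Pi_c&=\exp\Big(2\pi i\int_c\iota_v\Omega\Big)\,\Pi_{c+v}\,\tau_v.\label{square}
\end{align}
\end{lemma}

\begin{proof}
By Stokes' theorem, transport around the boundary of a disc $D\to Y$ is multiplication by $\exp(-2\pi i\int_D\Omega)$. The triangle with vertices $z$, $z+w$, $z+w+v$ has $\int\Omega=\frac12H(w,v)$, which gives \eqref{weyl}. The square $(s,t)\mapsto c(s)+tv$ has $\int\Omega=-\int_c\iota_v\Omega$, because $\Omega$ is invariant. This gives \eqref{square}.
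\end{proof}

For $\gamma\in\Gamma_S$, the map $\tau_\gamma$ covers the identity, so it is multiplication by a function $h_\gamma:Y\to U(1)$. By \eqref{weyl}, the map $h(z):\gamma\mapsto h_\gamma(z)$ is a \emph{semicharacter} for $H$, that is, a map $\chi:\Gamma_S\to U(1)$ with
\[\chi(\gamma)\chi(\gamma')=e^{\pi iH(\gamma,\gamma')}\chi(\gamma+\gamma').\]
The semicharacters form a torsor $\cX$ under $\Hom(\Gamma_S,U(1))$. In particular, their values on a basis can be prescribed freely. Equation \eqref{square} says that
\begin{equation}\label{moment}
dh_\gamma=2\pi i\,h_\gamma\,\iota_\gamma\Omega .
\end{equation}
Integrating this along a vertical vector $(v,\xi)\in V_S\oplus V^*$, we find
\begin{equation}\label{equiv}
h_\gamma\big(z+(v,\xi)\big)=h_\gamma(z)\,e^{-2\pi i(H(v,\gamma)+\xi(\gamma))}.
\end{equation}

\subsection{Leaves and T-duals}

\begin{proposition}\label{leaves}
The leaves are the level sets $Z_\chi=h^{-1}(\chi)$ for $\chi\in\cX$. They and their images $\hat S_\chi=\hat p(Z_\chi)$ are affine torus subbundles over $U$. Each fiber of $Z_\chi\to\hat S_\chi$ is an orbit of $\Lambda$, and so consists of $d^2$ orbits of the torus $R/\Gamma_0$. Moreover,
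\[\hat S_\chi=\hat S_{\chi'}\iff Z_{\chi'}=Z_\chi+v\text{ for some }v\in V_S\iff\chi|_{\Gamma_0}=\chi'|_{\Gamma_0}.\]
\end{proposition}

\begin{proof}
By \eqref{equiv}, the map $h:Y\to\cX$ is equivariant for a homomorphism $T_S\times\hat T\to\Hom(\Gamma_S,U(1))$. Since $\Gamma_S$ is primitive, this homomorphism is already surjective on $\hat T$, with connected kernel there. Its full kernel $C$ is therefore an extension of $T_S$ by a torus, and hence a torus. So $h$ is a submersion, and $Z_\chi$ is a bundle of $C$-orbits over $U$. It is connected, and its tangent bundle is $\ker dh=\Delta$ by \eqref{moment}. Its image $\hat S_\chi$ is a bundle of orbits of the image of $C$ in $\hat T$.

The fibers of $\hat p$ are the orbits of $V_S$, and translation by $v\in V_S$ multiplies $h$ by the character $e^{-2\pi iH(v,\cdot)}$. This character is trivial exactly when $v\in\Lambda$. The characters of this form are exactly those trivial on $\Gamma_0$, as one sees in the chosen basis. The remaining claims follow.
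\end{proof}

By the definition of $\Delta$, on every leaf $Z$ we have
\begin{equation}\label{vanish}
(\iota_v\Omega)|_Z=0\qquad\text{for all }v\in V_S .
\end{equation}

\begin{proposition}\label{duals}
Let $Z$ be a leaf with image $\hat S$. Then $\Omega|_Z=\hat p^*\hat F$ for a unique two-form $\hat F$ on $\hat S$, which depends only on $\hat S$. The pairs $(\hat S,\hat F)$ are locally T-dualizable, and they are precisely the generalized T-duals of $(S,F)$.
\end{proposition}

\begin{proof}
The form $\Omega|_Z$ is annihilated by the tangent spaces $R$ of the fibers of $Z\to\hat S$. It is preserved by $\Lambda$, which acts transitively on these fibers. So it descends to a closed form $\hat F$, which is invariant because $C$ preserves $\Omega|_Z$. Any other leaf over $\hat S$ is a translate $Z+v$, and gives the same $\hat F$.

The vectors tangent to $Z$ and vertical over $U$ are the pairs $(v,\xi)$ with $\xi|_{V_S}=-H(v,\cdot)$. For two such pairs $(v,\xi)$ and $(w,\eta)$,
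\begin{equation}\label{Fhat}
\hat F(\xi,\eta)=H(v,w)+\xi(w)-\eta(v)=-H(v,w).
\end{equation}
Hence $\hat F$ is rational on the fibers.

Now let $(x,\hat x)\in Z$ and $X+\alpha\in\dT_x(S,F)$. The lift $\tilde X$ in \eqref{Tmap} is tangent to $Y$, and restricting \eqref{Tmap} to $TY$ gives $\iota_{\tilde X}\Omega=\hat p^*\hat\alpha$. The right side vanishes on $V_S$, so $\tilde X\in\Delta=TZ$. Restricting further to $TZ$ gives $\iota_{\hat p_*\tilde X}\hat F=\hat\alpha|_{T\hat S}$. Thus \eqref{Tmap} maps $\dT_x(S,F)$ into $\dT_{\hat x}(\hat S,\hat F)$, and onto it because the dimensions agree. Every point of $S\times_U\hat S$ lies on a leaf over $\hat S$, so $(\hat S,\hat F)$ is a generalized T-dual.

Conversely, the generalized tangent spaces of any T-dual are the ones just computed. Its support is therefore an integral manifold of the foliation of $\hat M|_U$ by the $\hat S_\chi$. Being closed and connected, it is one of them, and its two-form is the corresponding $\hat F$.
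\end{proof}

\section{On affine torus bundles with contractible base}

In this section we prove the local theorem. One elementary lemma gives both the splitting of $\hat E$ and the uniqueness of its summand.

\begin{lemma}\label{clock}
Let $E$ be a bundle with connection on a connected manifold, and let $A_1,B_1,\dots,A_r,B_r$ be automorphisms of $E$. Suppose that the $A_i$ commute with each other and that $A_iB_j=\zeta_i^{\delta_{ij}}B_jA_i$, where $\zeta_i$ is a primitive $d_i$-th root of unity. Then $E\cong E_0^{\oplus d}$ for a parallel subbundle $E_0$.
\end{lemma}

\begin{proof}
The $A_i$ are parallel and unitary. So $E$ is the orthogonal sum of their joint eigenbundles $E_a$, $a\in U(1)^r$, and these are parallel. The map $B_j$ is an isomorphism from $E_a$ to $E_{a'}$, where $a'$ is obtained by multiplying $a_j$ by $\zeta_j$. Thus the group $\prod_i\langle\zeta_i\rangle$ of order $d$ acts freely on the set of joint eigenvalues, and the eigenbundles in one orbit are isomorphic. Take for $E_0$ the sum of one eigenbundle from each orbit.
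\end{proof}

\subsection{Main theorem on contractible base}

\begin{theorem}\label{local}
Let $S\subset M$ be an affine torus subbundle with $\pi(S)$ contractible, and let $L\to S$ be a line bundle with invariant curvature $2\pi iF$. Then $(S,F)$ is locally T-dualizable, and the following hold.
\begin{enumerate}
\item There is exactly one generalized T-dual $(\hat S,\hat F)$ such that, for every leaf $Z$ over $\hat S$, the bundle $\hat L_Z=(p^*L\otimes\cP)|_Z$ is trivial, with its connection, on the fibers of $Z\to\hat S$.
\item The fiberwise flat sections of $\hat L_Z$ form a bundle $\hat E\to\hat S$ of rank $d^2$ with curvature $2\pi i\hat F\cdot\Id$. Up to isomorphism it is independent of $Z$.
\item There is a bundle $\hat L\to\hat S$ of rank $d$ with curvature $2\pi i\hat F\cdot\Id$ such that $\hat E\cong\hat L^{\oplus d}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of 1]
By Propositions \ref{leaves} and \ref{duals}, the generalized T-duals correspond bijectively to the characters $\chi|_{\Gamma_0}$ of $\Gamma_0$, and every character occurs. Each component of a fiber of $Z_\chi\to\hat S_\chi$ is an orbit of $R/\Gamma_0$. On it $N$ is flat, with holonomy $\chi|_{\Gamma_0}$ by the definition of $h$. So the required dual is the one with $\chi|_{\Gamma_0}=1$.
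\end{proof}

\begin{proof}[Proof of 2]
Let $s$ be a fiberwise flat section of $N|_Z$, and let $\tilde X$ be a lift to $Z$ of a vector field $X$ on $\hat S$. The derivative $\nabla_{\tilde X}s$ does not depend on the lift. It is again fiberwise flat, since for $v\in R$
\[\nabla_v\nabla_{\tilde X}s=\nabla_{\tilde X}\nabla_vs+\nabla_{[v,\tilde X]}s+2\pi i\,\Omega(v,\tilde X)\,s=0.\]
Here we used \eqref{vanish} and the fact that $[v,\tilde X]$ is tangent to the fibers. This defines the connection on the pushforward $\hat E_Z$.

Over a ball in $\hat S$, choose sections $\sigma_1,\dots,\sigma_{d^2}$ of $Z\to\hat S$, one in each component. By Part 1, restriction identifies $\hat E_Z$ with $\bigoplus_k\sigma_k^*N$, including the connections. The resulting metric does not depend on the $\sigma_k$, because flat sections have locally constant norm along the fibers. As $\sigma_k^*\Omega=\hat F$, the rank and the curvature are as claimed.

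By \eqref{square} and \eqref{vanish}, the map $\tau_v:N|_Z\to N|_{Z+v}$ is parallel for every $v\in V_S$. Translation by $v$ commutes with $\hat p$, so we get an isomorphism
\begin{equation}\label{transl}
\tau_v:\hat E_Z\longrightarrow\hat E_{Z+v}.
\end{equation}
Every leaf over $\hat S$ has the form $Z+v$.
\end{proof}

\begin{proof}[Proof of 3]
For $v\in\Lambda$ we have $Z+v=Z$, so \eqref{transl} is an automorphism of $\hat E=\hat E_Z$. By \eqref{weyl}, the automorphisms $A_i=\tau_{e_i/d_i}$ and $B_i=\tau_{f_i/d_i}$ satisfy the hypotheses of Lemma \ref{clock} with $\zeta_i=e^{2\pi i/d_i}$. Hence $\hat E\cong\hat L^{\oplus d}$ for a parallel subbundle $\hat L$. It has rank $d$ and inherits the scalar curvature of $\hat E$.
\end{proof}

The pair $(\hat S,\hat L)$ is the \emph{T-dual} of $(S,L)$. As it has rank $d$, and $A_i^{d_i}=\tau_{e_i}=\chi(e_i)$ on $Z=Z_\chi$, the bundle $\hat L$ is a single joint eigenbundle of the $A_i$.

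\subsection{Independence of choices}

\begin{proposition}\label{irred}
The bundle $\hat L$ has no proper non-zero parallel subbundle. Its automorphisms are constant scalars, and $\hat E$ determines it up to isomorphism.
\end{proposition}

\begin{proof}
Extend the basis of $\Gamma_S$ to a basis of $\Gamma$, and let $e_i^*,f_i^*\in\Gamma^\vee$ belong to the dual basis. The vectors $(f_i/d_i,e_i^*)$ and $(-e_i/d_i,f_i^*)$ are tangent to $Z$. So $e_i^*$ and $f_i^*$ define straight loops at a point of $\hat S$, and \eqref{Fhat} gives $\hat F(e_i^*,e_j^*)=0$ and $\hat F(e_i^*,f_j^*)=-\delta_{ij}/d_i$.

The curvature of $\hat L$ is scalar, so the commutator of two such holonomies is the scalar given by Stokes' theorem on a parallelogram. These holonomies therefore satisfy the hypotheses of Lemma \ref{clock}, applied over a point. Thus $d$ divides the rank of every parallel subbundle. The other claims follow from Schur's lemma for the holonomy representation.
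\end{proof}

\section{On affine torus bundles over general base}

In this section $U=\pi(S)$ is arbitrary. We recall twisted branes, state the two classical facts needed for the gluing, and prove the global theorem.

\subsection{Gerbes and Weyl systems}

Fix a sufficiently fine good cover $\{U_i\}$ of $U$. A \emph{flat gerbe} $\cG$ consists of flat line bundles $G_{ij}$ on $M|_{U_{ij}}$ with associative isomorphisms $G_{ij}\otimes G_{jk}\cong G_{ik}$. A \emph{$\cG$-module} on $S$ consists of bundles $E_i$ on $S|_{U_i}$ with isomorphisms $E_i\cong E_j\otimes G_{ij}$ which satisfy the cocycle condition. It is a \emph{T-dualizable brane} if its curvature is $2\pi i$ times an invariant two-form times the identity.

Let $(M,\cG)$ and $(\hat M,\hat\cG)$ be T-dual as in \cite[Section 7.3]{S}, which follows \cite{B}. This provides line bundles $\cP_i$ on $M\times_{U_i}\hat M$ with curvature $2\pi iP$, and isomorphisms
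\[p^*G_{ij}\otimes\cP_i\cong\cP_j\otimes\hat p^*\hat G_{ij}\]
compatible with the gerbe products. We use nothing else about the pair.

Let $(S,L)$ be a rank one T-dualizable brane. The bundles $N_i=p^*L_i\otimes\cP_i$ come with isomorphisms
\begin{equation}\label{glue}
N_i\cong N_j\otimes\hat p^*\hat G_{ij}
\end{equation}
which satisfy the cocycle condition. Theorem \ref{local} gives local duals $(\hat S_i,\hat L_i)$. The groups $\Gamma_0$, $R$ and $\Lambda$ now form local systems, the semicharacters form a flat bundle $\cX\to U$, and $\bar V=V_S/R$ is a flat symplectic vector bundle. Choose a compatible complex structure on $\bar V$, and put $K=\det_\dC\bar V$ with any unitary connection.

A \emph{Weyl system} on a symplectic vector space $(W,H)$ is a strongly continuous family of unitary operators $\rho(v)$, $v\in W$, satisfying \eqref{weyl}. We use two classical theorems; see \cite{Weil} or \cite[Chapters 1 and 4]{Folland}.
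\begin{itemize}
\item[(W1)] (Stone--von Neumann) Any two irreducible Weyl systems on $W$ are intertwined by a unitary operator, unique up to a scalar.
\item[(W2)] (Shale--Weil) The space of an irreducible Weyl system carries a unitary representation $m$ of the connected double cover of $Sp(W)$, with $m(\tilde g)\rho(v)m(\tilde g)^{-1}=\rho(gv)$. The non-trivial element above the identity acts by $-1$.
\end{itemize}
Suppose that $\cS_i$ is an irreducible Weyl system on $\bar V|_{U_i}$ for each $i$. Lifting the transition functions of $\bar V$ to the double cover, we obtain intertwiners $u_{ij}:\cS_i\to\cS_j$ with
\begin{equation}\label{eps}
u_{jk}u_{ij}=\epsilon_{ijk}u_{ik},\qquad \epsilon_{ijk}=\pm1 .
\end{equation}
The cocycle $\epsilon$ is the obstruction to a metaplectic structure on $\bar V$, so it represents $c_1(\bar V)$ modulo $2$. (If $\bar V=0$, take $\epsilon=1$.)

\subsection{Main theorem on general base}

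A \emph{global leaf} is an affine torus subbundle of $Y$ which restricts to a leaf over each $U_i$. Let $c\in\HH^2(U,\Gamma_S)$ and $\hat c\in\HH^2(U,\Gamma^\vee)$ be the Chern classes of $S$ and $\hat M|_U$. Let $q:\Gamma^\vee\to\Gamma_S^\vee$ be the restriction, and view $H$ as the map $\Gamma_S\to\Gamma_S^\vee$, $v\mapsto H(v,\cdot)$.

\begin{theorem}\label{global}
Let $(S,L)$ be a rank one T-dualizable brane on $(M,\cG)$. Then $(S,F)$ is locally T-dualizable, and the following hold.
\begin{enumerate}
\item Global leaves are in bijection with monodromy invariant semicharacters for $H$. If one exists, then $-H(c)=q(\hat c)$. In general $2\big(H(c)+q(\hat c)\big)=0$.
\item The local duals $(\hat S_i,\hat F_i)$ glue to a generalized T-dual $(\hat S,\hat F)$, and $p^*L\otimes\cP$ is twisted by $\hat p^*\hat\cG$. There is a global leaf $Z$ such that $p^*L\otimes\cP$ is trivial on the fibers of $\hat p|_Z$ if and only if some invariant semicharacter is trivial on $\Gamma_0$. In all cases there is a closed submanifold of $Y$ which is locally a union of $4^r$ leaves with this property.
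\item Let $K_i$ be a square root of $K|_{U_i}$. The bundles $\hat L_i\otimes\hat\pi^*K_i$ form a rank $d$ T-dualizable brane on $(\hat M,\hat\cG)$. The bundles $\hat L_i$ themselves form one if and only if $c_1(\bar V)$ takes even values on $\HH_2(U,\dZ)$.
\end{enumerate}
\end{theorem}

When the conditions in Parts 2 and 3 hold, these are exactly the conclusions of \cite[Section 7.3.3]{S}. They hold, for instance, if $H=0$ or if $\Gamma_S$ has trivial monodromy.

\begin{proof}[Proof of 1]
Local T-dualizability was shown in Section \ref{setting}. The bundle $\hat p^*\hat G_{ij}$ is trivial along the fibers of $\hat p$, so \eqref{glue} commutes with every $\tau_v$. Hence the local maps $h$ glue to a map $h:Y\to\cX$. By Proposition \ref{leaves}, the global leaves are the preimages of the flat sections of $\cX$, which are the invariant semicharacters.

By \eqref{equiv}, $h$ is a map of torsors with linear part $-(H+q)$. So the Chern class of $\cX$ is $-H(c)-q(\hat c)$, and it vanishes if $\cX$ has a section. Squaring is a map of torsors $\cX\to\Hom(\Gamma_S,U(1))$ with linear part $2$, and its target has a section. So twice the class always vanishes.
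\end{proof}

\begin{proof}[Proof of 2]
Over each $U_i$, the set $\hat S_i$ is the image of $\{z:h(z)|_{\Gamma_0}=1\}$, and $\hat F_i$ is determined by $\Omega$. Since $h$ and $\Omega$ are global, these glue. The twisting is \eqref{glue}. The criterion follows from Part 1 and the proof of Theorem \ref{local}, Part 1. For the last claim take
\[\{z\in Y: h(z)|_{\Gamma_0}=1,\ h(z)^2=1\}.\]
Locally it has one leaf for each choice of signs $\chi(e_k),\chi(f_k)$, $k=1,\dots,r$.
\end{proof}

\begin{proof}[Proof of 3]
We realize $\hat L_i$ as the multiplicity space of a Weyl system whose definition involves no choices. Work over one $U_i$ and drop the index.

For $\hat x\in\hat S$, let $\cH_{\hat x}$ be the space of $L^2$ sections of $N$ on the torus $\hat p^{-1}(\hat x)$ which are flat along $R$. The operators $\tau_v$ make it a Weyl system on $\bar V$. An element of $\cH_{\hat x}$ is a family of vectors in the fibers $(\hat E_Z)_{\hat x}$, one for almost every leaf $Z$ over $\hat S$. The connections on the $\hat E_Z$ therefore define parallel transport in $\cH$.

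Fix a leaf $Z$ over $\hat S$, and let $\mathrm{pr}:\hat E_Z\to\hat L$ be the orthogonal projection. Put $I=\Gamma_S+R+\sum_k\dZ\,e_k/d_k$. The proof of Theorem \ref{local} shows that each $\tau_\lambda$ with $\lambda\in I$ acts on $\hat L$ by a scalar $\psi(\lambda)$, and that
\begin{equation}\label{decomp}
\hat E_Z=\bigoplus_{\mu\in\Lambda/I}\tau_{-\mu}\hat L .
\end{equation}
Let $\cS$ be the space of locally square integrable functions $f:\bar V\to\dC$ with
\[f(\lambda+v)=e^{-\pi iH(\lambda,v)}\psi(\lambda)f(v)\qquad(\lambda\in I).\]
It is a Weyl system under $(\rho(w)f)(v)=e^{\pi iH(v,w)}f(v+w)$.

This system is irreducible. Indeed, for $\lambda\in I$ the operator $\rho(\lambda)$ is multiplication by $\psi(\lambda)e^{2\pi iH(\cdot,\lambda)}$. The lattice $I/R$ is self-dual for $H$, so up to constants these are all the characters of the torus $V_S/I$. An operator commuting with them is multiplication by a function on that torus. If it commutes with every $\rho(w)$, the function is constant.

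Now define
\[\Phi:\cH_{\hat x}\longrightarrow\cS\otimes\hat L_{\hat x},\qquad(\Phi s)(v)=\mathrm{pr}\big((\tau_vs)|_Z\big).\]
By \eqref{weyl}, $\Phi s$ has the required quasi-periodicity and $\Phi\tau_w=(\rho(w)\otimes1)\Phi$. As $v$ runs through a fundamental domain of $\Lambda$, the leaves $Z-v$ run once through all leaves over $\hat S$. By \eqref{decomp}, the orthogonal components of $(\tau_vs)|_Z$ are, up to unitary maps, the values $(\Phi s)(\mu+v)$ for representatives $\mu$ of $\Lambda/I$. The points $\mu+v$ run through a fundamental domain of $I$. Hence $\Phi$ is unitary once the measures are normalized. It commutes with parallel transport, because $\mathrm{pr}$ and \eqref{transl} do.

Restore the indices. The isomorphisms \eqref{glue} induce $\cH_i\cong\cH_j\otimes\hat G_{ij}$, and so give unitary maps
\[\cS_i\otimes\hat L_i\longrightarrow\cS_j\otimes\hat L_j\otimes\hat G_{ij}.\]
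These commute with the Weyl operators and with parallel transport, and they satisfy the cocycle condition. By Schur's lemma they have the form $u_{ij}\otimes\varphi_{ij}$, where $\varphi_{ij}:\hat L_i\to\hat L_j\otimes\hat G_{ij}$ is an isomorphism. By \eqref{eps},
\[\varphi_{jk}\varphi_{ij}=\epsilon_{ijk}\,\varphi_{ik}.\]

The isomorphisms $K_i\cong K_j$ whose squares are the identity of $K$ also fail the cocycle condition by a cocycle representing $c_1(\bar V)$ modulo $2$. After changing their signs, this cocycle equals $\epsilon$. So the $\hat L_i\otimes\hat\pi^*K_i$ form a $\hat\cG$-module. Its curvature is $2\pi i(\hat F+\hat\pi^*\beta)\cdot\Id$, where $4\pi i\beta$ is the curvature of $K$. This form is invariant.

Finally, by Proposition \ref{irred}, every isomorphism $\hat L_i\to\hat L_j\otimes\hat G_{ij}$ is a constant multiple of $\varphi_{ij}$. So the $\hat L_i$ form a $\hat\cG$-module if and only if $\epsilon$ is trivial in
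\[\HH^2(U,U(1))=\Hom(\HH_2(U,\dZ),U(1)).\]
Its class there is $a\mapsto(-1)^{\langle c_1(\bar V),a\rangle}$.
\end{proof}

\subsection{Both obstructions occur}

\begin{example}[No global leaf]\label{ex1}
Let $T=\dR^4/\dZ^4$ with coordinates $x,y\in\dR^2$. Let $L_0\to T$ be the line bundle whose sections are the functions satisfying
\[f(x+m,y+n)=e^{2\pi i\,n\cdot x}f(x,y)\qquad(m,n\in\dZ^2),\]
with the connection $d-2\pi i\,y\cdot dx$. Its curvature is $2\pi iH$, where $H=\sum_kdx_k\wedge dy_k$ is unimodular. Consider the three operators taking $f$ to
\[e^{-\pi i(y_1^2+y_2^2)}f\big(x_1+y_1+\tfrac12,\,x_2+y_2+\tfrac12,\,y\big),\qquad e^{-2\pi iy_1y_2}f(x_1+y_2,\,x_2+y_1,\,y),\qquad f(-x,-y).\]
By direct substitution, they preserve the quasi-periodicity and the connection, and they commute. So $\dZ^3$ acts on $(T,L_0)$. The associated bundle over $B=\dR^3/\dZ^3$ is a flat affine torus bundle $M$, with a line bundle $L$ of invariant curvature. The translation parts are $2$-torsion, so $2c=0$.

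Take $S=M$, $\hat M=V^*/\Gamma^\vee$ and $\cG$ trivial, and let $\cP_i$ be the standard Poincar\'e bundles in flat charts. The transition functions of $\hat M$ are linear. Hence $\cP_i\otimes\cP_j^{-1}$ is flat, and trivial on the fibers of $\hat p$. It descends to a flat bundle $\hat G_{ij}$, and these bundles form the dual gerbe $\hat\cG$.

The third generator of $\dZ^3$ acts on $V$ by $-1$, so $\HH^1(B,V)=0$. The map $\HH^1(B,V/\Gamma)\to\HH^2(B,\Gamma)$, with locally constant coefficients, is then injective. So $c=0$ would force $M$ to have a flat section, that is, a common fixed point of the three maps of $T$. But fixed points of the first map have $y=(\frac12,\frac12)$, and those of the second have $y=0$. Therefore $H(c)\neq0=q(\hat c)$, and there is no global leaf.
\end{example}

\begin{example}[The local duals do not glue]\label{ex2}
By Meyer \cite{Meyer}, there is a bundle of closed genus $3$ surfaces over a closed oriented surface $B$ whose total space has signature $4$. Let $\Gamma\subset V$ be the first homology of its fibers, with intersection form $\omega$. The signature equals $\pm4\langle c_1(V),[B]\rangle$ \cite{Meyer,Hoster}, so this Chern number is odd.

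Take $S=M=V/\Gamma$ and $\hat M=V^*/\Gamma^\vee$, with trivial gerbes and the global Poincar\'e bundle $\cP$. Let $L$ be the pullback of $\cP$ by $x\mapsto(x,\omega(x,\cdot))$. Then $H=2\omega$ and $d=8$. The constant semicharacter $1$ is invariant, so a global leaf exists, and $\hat E$ is a global bundle of rank $64$. By Part 3 of Theorem \ref{global}, however, no bundle with connection on $\hat M$ is isomorphic to $\hat L_i$ over each $U_i$.
\end{example}

\section{Conclusions}

Over a contractible base, the T-dual of a rank one brane and its uniqueness follow from the identities \eqref{weyl} and \eqref{square}. Over a general base the same identities locate both obstructions, and (W1) and (W2) are needed only to compute the sign $\epsilon$. We have not treated the pairs of higher rank branes of \cite[Section 7.4]{S}.

\begin{thebibliography}{99}

\bibitem{AP} D.~Arinkin and A.~Polishchuk. Fukaya category and Fourier transform. arXiv preprint, 1998.

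\bibitem{B} D.~Baraglia. Topological T-duality for torus bundles with monodromy. \emph{Rev. Math. Phys.}, 27:1550008, 2015.

\bibitem{BMP} U.~Bruzzo, G.~Marelli, and F.~Pioli. A Fourier transform for sheaves on real tori, Parts I and II. \emph{J. Geom. Phys.}, 39:174--182, 2001, and 41:312--329, 2002.

\bibitem{Cartier} P.~Cartier. Quantum mechanical commutation relations and theta functions. \emph{Proc. Sympos. Pure Math.}, 9:361--383, 1966.

\bibitem{CG} G.~R. Cavalcanti and M.~Gualtieri. Generalized complex geometry and T-duality. \emph{CRM Proc. Lecture Notes}, 50:341--366, 2010.

\bibitem{CLLSY} K.~Chan, N.~C. Leung, Q.~Li, Y.-H. Suen, and Y.~Yau. Brane quantization and SYZ mirror symmetry. arXiv:2604.26292, 2026.

\bibitem{CLZ} K.-L. Chan, N.~C. Leung, and Y.~Zhang. SYZ transformation for coisotropic A-branes. \emph{Adv. Theor. Math. Phys.}, 22:509--564, 2018.

\bibitem{Folland} G.~B. Folland. \emph{Harmonic analysis in phase space}. Princeton University Press, 1989.

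\bibitem{GJK} J.~F. Glazebrook, M.~Jardim, and F.~W. Kamber. A Fourier--Mukai transform for real torus bundles. \emph{J. Geom. Phys.}, 50:360--392, 2004.

\bibitem{Hoster} M.~Hoster. A new proof of the signature formula for surface bundles. \emph{Topology Appl.}, 112:205--213, 2001.

\bibitem{Kostant} B.~Kostant. Quantization and unitary representations. \emph{Lecture Notes in Math.}, 170:87--208, 1970.

\bibitem{McDuff} D.~McDuff. The moment map for circle actions on symplectic manifolds. \emph{J. Geom. Phys.}, 5:149--160, 1988.

\bibitem{Meyer} W.~Meyer. Die Signatur von Fl\"achenb\"undeln. \emph{Math. Ann.}, 201:239--264, 1973.

\bibitem{Mukai} S.~Mukai. Semi-homogeneous vector bundles on an abelian variety. \emph{J. Math. Kyoto Univ.}, 18:239--272, 1978.

\bibitem{Mumford} D.~Mumford. On the equations defining abelian varieties I. \emph{Invent. Math.}, 1:287--354, 1966.

\bibitem{PR} B.~Poonen and E.~Rains. Self cup products and the theta characteristic torsor. arXiv:1104.2105, 2011.

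\bibitem{S} M.~A. Sis\'ak. \emph{T-dual branes on hyperk\"ahler manifolds}. PhD thesis, Institute of Science and Technology Austria, 2024. arXiv:2410.22027.

\bibitem{Weil} A.~Weil. Sur certains groupes d'op\'erateurs unitaires. \emph{Acta Math.}, 111:143--211, 1964.

\end{thebibliography}

\end{document}
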